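\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\gm}{\mathfrak{g}^{\mathfrak{m}}}
\newcommand{\gd}{\mathfrak{dg}^{\mathfrak{m}}}
\newcommand{\ls}{\mathfrak{ls}}
\newcommand{\pls}{\mathfrak{pls}}
\newcommand{\eis}{\mathfrak{u}^{\varepsilon}}
\newcommand{\qq}{\mathfrak{q}}
\newcommand{\kk}{\mathfrak{k}}
\newcommand{\dd}{\mathfrak{D}}
\newcommand{\Pe}{\mathsf{P}^{\mathsf{e}}}
\newcommand{\Lie}{\mathrm{Lie}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\Vb}{\overline{V}}
\newcommand{\Rb}{\overline{R}}
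\newcommand{\Lb}{\overline{L}}
\newcommand{\RR}{\mathcal{R}}

\begin{document}
\title[Depth-graded multiple zeta values in all depths]{The size of the depth-graded motivic Lie algebra in all depths}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We estimate, in every depth $r$, the number of irreducible motivic multiple zeta values of large weight. The Broadhurst--Kreimer conjecture predicts that the proportion of $r$-fold brackets of zeta elements which remain independent in depth $r$ is roughly $(0.7887)^r$. We prove that it lies between $(3^r-1)/(4^r-2^r)$ and $4^r/(5^r-1)$. In particular the conjectured order of growth is correct in all depths. The proofs reduce the Ihara bracket modulo $2$ and modulo $5$ with respect to the lattice of integer-valued polynomials. We also observe that the Lie algebra of polar solutions to the linearized double shuffle equations is not generated in depth one, contrary to a conjecture of Brown.
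\end{abstract}

\section{Introduction}

\subsection{The depth-graded motivic Lie algebra}
The motivic Lie algebra $\gm$ of mixed Tate motives over $\Z$ is free on generators $\sigma_3,\sigma_5,\ldots$, and embeds in the free Lie algebra on $e_0,e_1$ with its Ihara bracket \cite{MTZ}. It is now known to equal the Grothendieck--Teichm\"uller Lie algebra \cite{OAI,W}. Its filtration $\dd$ by the degree in $e_1$, called the depth, is much less well understood. Let
$$\gd=\gr_{\dd}\,\gm=\bigoplus_{w,r}\gd_{w,r}\ ,$$
where $w$ is the weight and $r$ the depth. The dual of $\gd_{w,r}$ is the space of motivic multiple zeta values of weight $w$ and depth $r$, modulo lower depth, products and $\zeta^{\mathfrak m}(2)$.

The conjecture of Broadhurst and Kreimer \cite{BK}, in the motivic form of \cite{Depth}, states that
\begin{equation}\label{BK}
\prod_{w,r}(1-s^wt^r)^{\dim \gd_{w,r}}=1-\frac{s^3}{1-s^2}\,t+\frac{s^{12}}{(1-s^4)(1-s^6)}\,(t^2-t^4)\ .
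\end{equation}
Goncharov determined the dimensions for $r\leq 3$ using the cohomology of $GL_2(\Z)$ and $GL_3(\Z)$ \cite{Go}. There are also results on totally odd multiple zeta values in small depths \cite{Ta,DMNW}. We know of no lower bound in the literature which has the right order of magnitude in all depths.

The number of basic brackets of length $r$ and weight $\leq N$ in the $\sigma_{2n+1}$ is asymptotic to
$$\nu_r(N)=\frac1r\,\frac{(N/2)^r}{r!}\ .$$
We therefore define $\pi_r^-$ and $\pi_r^+$ to be the lower and upper limits, as $N\to\infty$, of
\begin{equation}\label{pidef}
\frac{1}{\nu_r(N)}\sum_{w\leq N}\dim\gd_{w,r}\ .
\end{equation}
On taking logarithms in $(\ref{BK})$ one finds the prediction
$$\pi_r^-=\pi_r^+=\alpha^r+\beta^r\ ,$$
where $\alpha=0.7886\ldots$ and $\beta=0.2113\ldots$ are the roots of $x^2-x+\frac16$.

\subsection{Bounds in all depths}
Our main result is the following.

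\begin{thm}\label{thmMain} For every $r\geq1$,
$$\frac{3^r-1}{4^r-2^r}\ \leq\ \pi_r^-\ \leq\ \pi_r^+\ \leq\ \frac{4^r}{5^r-1}\ .$$
\end{thm}

Thus $\sum_{w\leq N}\dim\gd_{w,r}$ has the conjectured order $N^r$ in every depth. The exponential rate of the leading coefficient, which should be $\alpha$, lies between $\frac34$ and $\frac45$. The first values, rounded to three places, are as follows.
$$
\begin{array}{l|cccccc}
r&1&2&3&4&5&6\\ \hline
\hbox{lower bound}&1&0.667&0.464&0.333&0.244&0.181\\
\hbox{conjecture}&1&0.667&0.500&0.389&0.306&0.241\\
\hbox{upper bound}&1&0.667&0.516&0.410&0.328&0.262
\end{array}
$$
The two bounds coincide only for $r\leq2$. We do not prove $(\ref{BK})$, nor its exact leading coefficient for general $r$.

The lower bound comes from a freeness theorem. The depth one part of $\gd$ is the space $V=x^2\Q[x^2]$, the element $\sigma_{2n+1}$ corresponding to $x^{2n}$. We say that a subspace $X\subset V$, not necessarily graded, has \emph{density} $\delta$ if its elements of degree $\leq d$ form a space of dimension $\delta d/2+O(1)$.

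\begin{thm}\label{thmFree} There is a subspace of $V$ of density $\frac34$ which freely generates a Lie subalgebra of $\gd$. No subspace of density greater than $\frac45$ has this property.
\end{thm}

Upper bounds pass to real numbers through the period map.

\begin{cor} Let $r\geq2$. The real multiple zeta values of depth $r$ and weight $\leq N$ span, modulo products and modulo those of smaller depth, a $\Q$-vector space of dimension at most $\big(\frac{4^r}{5^r-1}+o(1)\big)\,\nu_r(N)$.
\end{cor}

\subsection{Reduction modulo $2$ and $5$}
Modulo a prime $p$, integer-valued polynomials become locally constant functions on $\Z_p$. The space $V$ then splits according to the valuation of $x$, although it has no such splitting in characteristic zero.

For $p=2$, two consecutive pieces of this splitting generate a free Lie algebra, once a single function has been removed. The starting point is Deligne's observation \cite{De}, made for roots of unity of small order, that the Ihara bracket can reduce to the free bracket modulo $p$. This deals with a single piece, and a further argument is needed for two. For $p=5$, there are just enough relations from cusp forms to express almost every bracket of two different pieces in terms of one of them.

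The passage from polynomial coefficients to level a power of $p$ is familiar from the theory of modular symbols \cite{AS}. Reduction modulo $2$, for a different lattice and without grading by depth, is also the basis of \cite{OAI,W}. We do not use those results, nor the cohomology of $GL_r(\Z)$ for $r\geq3$.

\subsection{Polar solutions}
In \cite{Anatomy} Brown considers the Lie algebra $\pls$ of solutions to the linearized double shuffle equations with poles, and its subalgebra $\eis$ of geometric derivations, which is generated by the $x^{2n}$ for $n\geq-1$. Theorem \ref{thmMain} holds without change for $\eis$ (lemma \ref{lemReduce}). The main conjecture of \cite{Anatomy} is that $\eis=\pls$, and it is proved there in depths $\leq3$. It does not hold in general.

\begin{thm}\label{thmPolar} For every $w$, the part of $\pls/\eis$ of weight $w$ and depth $w$ has dimension at least $\dim\,[\gm,\gm]_w$. In particular $\eis\neq\pls$ in depth $8$.
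\end{thm}

This needs no new technique. It follows by combining theorems of Ecalle, Schneps and Hain--Matsumoto, but we have not found it recorded.

\bigskip
\begin{center}{\bf I. Preliminaries}\end{center}

\section{The Lie algebra generated in depth one}

\subsection{The Ihara action}
We use the reduced polynomial representation of \cite{Depth,Anatomy}. An element of $\gd_{w,r}$ is then a homogeneous polynomial of degree $w-r$ in $x_1,\ldots,x_r$. For $f\in V$, the linearized Ihara action $\rho_f(g)=f\,\underline{\circ}\,g$ on a polynomial $g$ in $r\geq0$ variables is
\begin{equation}\label{rho}
\rho_f(g)(x_1,\ldots,x_{r+1})=f(x_1)\,g(\widehat{x}_1)+\sum_{i=1}^rf(x_{i+1}-x_i)\big(g(\widehat{x}_{i+1})-g(\widehat{x}_i)\big)\ ,
\end{equation}
where $g(\widehat{x}_i)$ is the value of $g$ on the variables other than $x_i$. Since $\underline{\circ}$ is a pre-Lie product, it defines a representation of the Ihara bracket. Hence a Lie polynomial in elements $f\in V$ which vanishes in $\gd$ also vanishes when evaluated on the operators $\rho_f$.

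\subsection{Period polynomials}
We write $\Lie(W)=\bigoplus_r\Lie_r(W)$ for the free Lie algebra on $W$, and $T(W)$ for the tensor algebra. We identify $\Lie_2(V)$ with a space of antisymmetric polynomials by
$$[f,g]\mapsto f(x)g(y)-g(x)f(y)\ .$$
The kernel of the Ihara bracket $\Lie_2(V)\to\gd$ is the space $\Pe$ of restricted even period polynomials \cite{Ih,Go,Depth}. It consists of those $P\in\Lie_2(V)$ such that
\begin{equation}\label{threeterm}
P(x,y)+P(y,z)+P(z,x)=0\qquad\hbox{whenever }x+y+z=0\ .
\end{equation}
By the Eichler--Shimura theorem, its part of degree $k-2$ has the same dimension as the space of cusp forms of weight $k$ for $SL_2(\Z)$. Therefore
\begin{equation}\label{dimP}
\dim\Pe_{\leq d}=\frac{d^2}{48}+O(d)\ .
\end{equation}

\subsection{A first reduction}
Let $\qq\subset\gd$ be the Lie subalgebra generated by $V$, and let $\qq_{r,\leq d}$ be its part of depth $r$ and polynomial degree $\leq d$.

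\begin{lem}\label{lemReduce} For fixed $r$ we have $\sum_{w\leq N}\dim\gd_{w,r}=\dim\qq_{r,\leq N}+O(N^{r-1})$. The same is true with $\eis$ in place of $\gd$.
\end{lem}

\begin{proof}
The $r$-th term $\mathfrak c^r$ of the lower central series of $\gm$ lies in $\dd^r\gm$, and its image in $\gr_{\dd}^r\gm$ is $\qq_r$. So $\gr^r_{\dd}\gm/\qq_r$ is a subquotient of $\gm/\mathfrak c^r$. The latter is spanned in weights $\leq N$ by $O(N^{r-1})$ brackets. Similarly, there are $O(N^{r-1})$ brackets of length $r$ and weight $\leq N$ in the generators of $\eis$ which involve $x^{-2}$ or $x^0$. Finally, replacing the weight by the degree changes the dimension by $O(N^{r-1})$.
\end{proof}

\section{Reduction modulo $p$}

\subsection{Counting}
Let $W$ be a vector space with an increasing exhaustive filtration by finite-dimensional subspaces $W_{\leq d}$, for $d\geq0$. As before, $W$ has density $\delta>0$ if $\dim W_{\leq d}=\delta d/2+O(1)$. A basis is \emph{adapted} if it contains a basis of each $W_{\leq d}$. Subspaces and tensor products carry the induced filtrations. The two operations commute, since an adapted basis of a subspace extends to an adapted basis of $W$.

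\begin{lem}\label{lemCount} Let $B$ be the disjoint union of adapted bases of finitely many spaces whose densities have sum $\delta$. In the free Lie algebra on $B$, the monomials of length $r$ whose letters have total degree $\leq d$ span a space of dimension $\delta^r\nu_r(d)+O(d^{r-1})$.
\end{lem}

\begin{proof}
The $k$-th letter of $B$, in order of degree, has degree $2k/\delta+O(1)$. So there are $(\delta d/2)^r/r!+O(d^{r-1})$ words of length $r$ and total degree $\leq d$. All but $O(d^{r-1})$ have distinct letters, and exactly one cyclic rotation of such a word is a Lyndon word. Lyndon words index a basis over any field.
\end{proof}

In the same way, if $W$ and $W'$ have densities $\delta$ and $\delta'$, then
\begin{equation}\label{tensorcount}
\dim(W\otimes W')_{\leq d}=\delta\delta'\,\frac{d^2}{8}+O(d)\ .
\end{equation}

\subsection{Integer-valued polynomials}
Fix a prime $p$. Let $\mathcal I_r$ be the ring of rational polynomials in $r$ variables which map $\Z^r$ to $\Z_{(p)}$. The products $\binom{x_1}{n_1}\cdots\binom{x_r}{n_r}$ form a $\Z_{(p)}$-basis. By Lucas' congruence, those with all $n_i<p^k$ reduce to a basis of the space of functions $(\Z/p^k)^r\to\F_p$. Hence
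$$\mathcal I_r/p\,\mathcal I_r=C(\Z_p^r)\ ,$$
where $C(S)$ denotes the space of locally constant functions $S\to\F_p$.

The \emph{degree} of such a function is the least degree of a lift to $\mathcal I_r$. The resulting filtration on $C(\Z_p^r)=C(\Z_p)^{\otimes r}$ is the tensor product filtration. We shall use the following properties.
\begin{enumerate}
\item A function of degree $<p^k$ factors through $(\Z/p^k)^r$.
\item Multiplication by the characteristic function of a fixed compact open set raises the degree by a bounded amount.
\item For $f\in C(\Z_p)$, the function $f(p^jx)$ has degree at most $p^{-j}\deg f$. Conversely, every $g\in C(\Z_p)$ is of the form $f(p^jx)$ for some $f$ of degree at most $p^j\deg g$.
\end{enumerate}
The last holds because $\binom{p^jx}{n}$ is congruent to $\binom{x}{n/p^j}$ if $p^j$ divides $n$, and to $0$ otherwise.

\subsection{Even functions}
\begin{defn} Let $\Vb\subset C(\Z_p)$ be the space of even functions which vanish at $0$. For $j\geq0$, let $W_j\subset\Vb$ consist of the functions supported on $p^j\Z_p$, and let $V_j\subset W_j$ consist of those supported on $p^j\Z_p^{\times}$.
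\end{defn}

For $n\geq1$ put
$$E_n(x)=\binom{x+n}{2n}+\binom{x+n-1}{2n}=2\binom{x+n-1}{2n}+\binom{x+n-1}{2n-1}\ .$$
The substitution $x\mapsto-x$ exchanges the two terms of the first expression, and $E_n(0)=0$. So the $E_n$ lie in $\mathcal I_1$ and form an adapted basis of $V$.

\begin{lem}\label{lemEven} The reductions $\overline{E}_n$ form an adapted basis of $\Vb$. The degree of $\overline{E}_n$ is $2n$ if $p$ is odd, and $2n-1$ if $p=2$. The spaces $W_j$ and $V_j$ have densities $p^{-j}$ and $(p-1)p^{-j-1}$.
\end{lem}

\begin{proof}
The degrees can be read off from the second expression for $E_n$. They are distinct, and $\lfloor p^k/2\rfloor$ of them are less than $p^k$. This is the dimension of the space of even functions on $\Z/p^k$ which vanish at $0$. So the $\overline{E}_n$ form an adapted basis, and $\Vb$ has density $1$.

The map $f\mapsto f(p^jx)$ is an isomorphism $W_j\to\Vb$. By (2) and (3), it divides degrees by $p^j$ up to a bounded error. This gives the density of $W_j$. The density of $V_j$ follows from (2) and the decomposition $W_j=V_j\oplus W_{j+1}$.
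\end{proof}

In particular every $f\in\Vb$ has a lift to $V\cap\mathcal I_1$ of degree at most $\deg f+1$, and of degree $\deg f$ when $p$ is odd.

\subsection{The action modulo $p$}
Let $S\subset\Z_p$ be compact and open. For $f\in\Vb$, formula $(\ref{rho})$ defines an operator on
$$T(C(S))=\bigoplus_{r\geq0}C(S^r)\ .$$
We obtain a homomorphism of Lie algebras over $\F_p$
$$\rho^S:\Lie(\Vb)\longrightarrow\mathrm{End}\,T(C(S))\ .$$
Restriction of functions shows that $\rho^S$ is a quotient of the representation $\rho^{\Z_p}$. For $f\in V\cap\mathcal I_1$, the operator $\rho_f$ preserves $\bigoplus_r\mathcal I_r$, and $\rho^{\Z_p}$ is the reduction of this action modulo $p$.

\bigskip
\begin{center}{\bf II. Bounds in all depths}\end{center}

\section{The prime $2$ and the lower bound}\label{sectTwo}

In this section $p=2$. Let $V_j'\subset V_j$ be the hyperplane of functions which vanish at $2^j$.

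\begin{defn} Let $\kk_j$ be the ideal of $\Lie(V_j'\oplus V_{j+1})$ generated by $V_j'$.
\end{defn}

\begin{prop}\label{propTwo} For $S=2^j\Z_2^{\times}$, the map $\rho^S$ is injective on $\kk_j$.
\end{prop}

The proof is given in \S\ref{sectProofTwo}.

\begin{cor}\label{corTwo} The map $\rho^{\Z_2}$ is injective on $\bigoplus_{j\geq0}\kk_j$.
\end{cor}

\begin{proof}
Suppose that $\xi_0+\cdots+\xi_j$ acts by zero, where $\xi_i\in\kk_i$. Take $S=2^j\Z_2^{\times}$. The elements of $S$ and their differences lie in $2^j\Z_2$, so $\rho^S$ kills $V_i$, and hence $\kk_i$, for $i<j$. Thus $\rho^S(\xi_j)=0$, and $\xi_j=0$ by the proposition. Now use induction on $j$.
\end{proof}

\begin{proof}[Proof of the lower bound in theorem \ref{thmMain}]
Fix $J$. For each $j<J$, choose adapted bases of $V_j'$ and $V_{j+1}$. Lift their elements to $V\cap\mathcal I_1$, raising degrees by at most $1$. The Lyndon brackets which contain a letter from $V_j'$ form a basis of $\kk_j$.

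The corresponding Ihara brackets of the lifts, for all $j<J$ together, are linearly independent in $\qq$. Otherwise there would be a relation with coefficients in $\Z_{(2)}$, not all even. The same relation would hold between the operators $\rho$, and its reduction would contradict corollary \ref{corTwo}.

The spaces $V_j'$ and $V_{j+1}$ have densities $2^{-j-1}$ and $2^{-j-2}$. By lemma \ref{lemCount},
$$\dim\qq_{r,\leq d}\ \geq\ \sum_{j<J}\Big(\big(3\cdot2^{-j-2}\big)^r-\big(2^{-j-2}\big)^r\Big)\nu_r(d)+O(d^{r-1})\ .$$
The sum tends to $(3^r-1)/(4^r-2^r)$ as $J\to\infty$. We conclude by lemma \ref{lemReduce}.
\end{proof}

\section{The prime $5$ and the upper bound}\label{sectFive}

In this section $p=5$. Let $L\subset\Lie(V)$ be the free Lie algebra over $\Z_{(5)}$ on the $E_n$, so that $\Lb=L/5L$ is $\Lie(\Vb)$. By lemma \ref{lemEven}, $\Lb_{r,\leq d}$ is the reduction of the lattice $L_{r,\leq d}$ in $\Lie_r(V)_{\leq d}$. The space $\Lb_2$ consists of the antisymmetric functions in $\Vb\otimes\Vb$. For $F\in\Vb\otimes\Vb$ we write
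$$[F]=F(x,y)-F(y,x)\ \in\ \Lb_2\ .$$

Let $\Rb_d\subset\Lb_{2,\leq d}$ be the reduction of $\Pe\cap L_{2,\leq d}$. This sublattice is saturated, so $(\ref{dimP})$ gives
\begin{equation}\label{dimRb}
\dim\Rb_d=\frac{d^2}{48}+O(d)\ .
\end{equation}

\begin{prop}\label{propFive} Fix $i\geq0$. The elements $F\in(W_{i+1}\otimes V_i)_{\leq d}$ such that
$$[F]\ \in\ \Rb_d+[V_i,V_i]_{\leq d}$$
form a subspace of codimension $o(d^2)$.
\end{prop}

The proof is given in \S\ref{sectProofFive}.

\begin{proof}[Proof of the upper bound in theorem \ref{thmMain}]
We may assume that $r\geq2$. Let $I_d\subset\Lb_{r,\leq d}$ be spanned by the elements
$$\ad(f_1)\cdots\ad(f_{r-2})P\ ,\qquad f_k\in\Vb,\quad P\in\Rb_e,\quad e+\sum_k\deg f_k\leq d\ .$$
Each is the reduction of an element of $L_{r,\leq d}$ which vanishes in $\qq$. Therefore
\begin{equation}\label{upper1}
\dim\qq_{r,\leq d}\leq\dim\Lb_{r,\leq d}/I_d\ .
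\end{equation}

Fix $J$ and write $\Vb=U_0\oplus\cdots\oplus U_J$, where $U_j=V_j$ for $j<J$ and $U_J=W_J$. Choose an adapted basis of each $U_j$, and give its elements \emph{level} $j$. The level of a Lie monomial in these letters is the sum of the levels of its letters. Let $A_d$ be the span of the monomials of length $r$ whose letters have total degree $\leq d$. By lemma \ref{lemCount}, $A_d$ has codimension $O(d^{r-1})$ in $\Lb_{r,\leq d}$.

The space $A_d$ is graded by the level, which is at most $rJ$. It is the direct sum of a \emph{pure} part, contained in $\bigoplus_j\Lie(U_j)$, and a \emph{mixed} part, contained in the kernel of $\Lb\to\prod_j\Lie(U_j)$. This kernel is the ideal generated by the $[U_j,U_i]$ for $j>i$. So the mixed part of level $s$ is a sum of spaces
\begin{equation}\label{mixed}
\big\{\ad(f_1)\cdots\ad(f_{r-2})[F]\ :\ F\in(U_j\otimes U_i)_{\leq e}\big\}\ ,\qquad e=d-\sum_k\deg f_k\ ,
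\end{equation}
where the $f_k$ are letters, $j>i$, and the total level is $s$. There are $O(d^{r-2})$ such spaces.

We have $U_j\subset W_{i+1}$ and $U_i=V_i$. By proposition \ref{propFive}, for all $F$ in a subspace of codimension $o(d^2)$, uniformly in $e\leq d$, the element $[F]$ is congruent modulo $\Rb_e$ to an element of $[U_i,U_i]_{\leq e}$. Making this substitution in $(\ref{mixed})$ gives an element of $A_d$ of level $s-(j-i)<s$. Thus, apart from a space of dimension $o(d^r)$, the mixed part of level $s$ lies in the sum of $I_d$ and the part of $A_d$ of lower level.

By induction on $s$, the quotient $\Lb_{r,\leq d}/I_d$ is spanned by the pure part of $A_d$ and $o(d^r)$ further elements. It follows from $(\ref{upper1})$ and lemmas \ref{lemCount} and \ref{lemEven} that
$$\dim\qq_{r,\leq d}\ \leq\ \Big(\sum_{j<J}\big(4\cdot5^{-j-1}\big)^r+5^{-Jr}\Big)\nu_r(d)+o(d^r)\ .$$
The coefficient tends to $4^r/(5^r-1)$ as $J\to\infty$. We conclude by lemma \ref{lemReduce}.
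\end{proof}

\begin{proof}[Proof of theorem \ref{thmFree}]
Take $p=2$, and let $X\subset V$ be spanned by lifts, as in \S\ref{sectTwo}, of adapted bases of $V_0'$ and $V_1'$. Since $\Lie(V_0'\oplus V_1')\subset\kk_0\oplus\kk_1$, corollary \ref{corTwo} shows that $X$ generates a free Lie algebra.

The lifts give $\dim X_{\leq d}\geq3d/8+O(1)$. They are independent modulo $2$, so they form a basis of $X\cap\mathcal I_1$. Hence $X_{\leq d}\cap\mathcal I_1$ reduces into $(V_0\oplus V_1)_{\leq d}$, which gives the opposite inequality. So $X$ has density $\frac34$.

Conversely, if a subspace of density $\delta$ generates a free Lie algebra, then $\delta^r\leq\pi_r^+\leq4^r/(5^r-1)$ for all $r$. This forces $\delta\leq\frac45$.
\end{proof}

\begin{rem} The choice of $p=5$ is explained by a count. Measured against $\Vb\otimes\Vb$, the relations supported on primitive vectors of $\Z_p^2$ should occupy a proportion $\frac16(1-p^{-2})$. The products $W_1\otimes V_0$ which we wish to eliminate occupy a proportion $p^{-1}(1-p^{-1})$. These are equal exactly when $p=5$. The upper bound fails to be sharp for $r=3$ because it ignores the cubic relations obtained by letting the relations in $[W_1,W_1]$ act on $V_0$.
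\end{rem}

\section{Polar solutions and geometric derivations}

We recall the setting of \cite{Anatomy,Sigma}. A derivation $\delta$ of $\Lie(a,b)$ which kills $[a,b]$ and has depth $r$ is represented by a rational function. This is the reduced polynomial of $\delta(a)$ divided by $x_1(x_2-x_1)\cdots(x_r-x_{r-1})x_r$. The rational functions with this denominator which satisfy the linearized double shuffle equations make up $\pls$.

The Lie algebra $\gm$ acts on the completion of $\Lie(a,b)$, viewed as the fundamental Lie algebra of the infinitesimal Tate curve. For $\psi\in\gm$ of weight $w$, let $\widehat\psi^{(r)}$ be the rational function which represents the depth $r$ component of this derivation. It is homogeneous of degree $w-r$. We use two known results.

\begin{thm}[Ecalle \cite{Ec}, Schneps \cite{ARI,Sch}]\label{thmES} The sequence $(\widehat\psi^{(r)})$ is, up to normalization, the image of $\psi$ under the inverse of Ecalle's operator $\mathrm{adari}(\mathrm{pal})$. It satisfies the linearized double shuffle equations up to additive constants. The constants vanish if $\psi$ satisfies the double shuffle equations with no correction term, that is, if its depth one component is zero.
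\end{thm}

\begin{thm}[Hain--Matsumoto \cite{HM}]\label{thmHM} We have $\widehat\psi^{(r)}\in\eis$ for all $r\neq w$. If $\widehat\psi^{(w)}$ also lies in $\eis$, then $\psi=0$.
\end{thm}

The second assertion says that $\gm$ acts faithfully modulo geometric derivations. It rests on \cite{MTZ} and on Takao's solution of Oda's problem \cite{Tak}.

\begin{proof}[Proof of theorem \ref{thmPolar}]
An element $\psi\in[\gm,\gm]_w$ has no depth one component, so $\widehat\psi^{(w)}\in\pls$ by theorem \ref{thmES}. By theorem \ref{thmHM}, the linear map $\psi\mapsto\widehat\psi^{(w)}$ is injective modulo $\eis$. For $w=8$, take $\psi=[\sigma_3,\sigma_5]$.
\end{proof}

\begin{rem} These counterexamples are rational functions of degree $0$. They leave open the possibility that $\eis$ and $\pls$ agree in all other degrees. In that case theorem \ref{thmMain} would hold for $\pls$ as well.
\end{rem}

\bigskip
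\begin{center}{\bf III. Proofs}\end{center}

\section{Freeness modulo $2$ (proof of proposition \ref{propTwo})}\label{sectProofTwo}

After rescaling all variables by $2^j$, we may assume that $j=0$. We use Lazard elimination \cite{Reu} in the following form. Over any field, the ideal of $\Lie(A\oplus B)$ generated by $B$ is freely generated by $T(A)\otimes B$, through
$$a_1\cdots a_k\otimes b\mapsto\ad(a_1)\cdots\ad(a_k)\,b\ ,$$
and it has $\Lie(A)$ as a complement.

\subsection{Passage to a free Lie algebra}
Let $Y=C(\Z_2^{\times})$. The difference of two odd numbers is even. So for $f\in V_0$ the sum in $(\ref{rho})$ vanishes, and $f$ acts on $T(Y)$ by left multiplication by $f\in Y$. For $u\in V_1$ the first term of $(\ref{rho})$ vanishes, and $u$ acts by the derivation $D_u$ of $T(Y)$ such that
$$(D_uy)(x_1,x_2)=u(x_2-x_1)\big(y(x_1)+y(x_2)\big)\qquad\hbox{for }y\in Y\ .$$
Write $Y=Y_1\oplus Y_3$, where $Y_i$ consists of the functions supported on $i+4\Z_2$. The function $D_uy$ is symmetric, and vanishes when $x_1\equiv x_2\pmod4$. Hence
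\begin{equation}\label{DuY}
D_uY\subset[Y_3,Y_1]\ .
\end{equation}

By Lazard elimination, $\kk_0=\Lie(T(V_1)\otimes V_0')$. The commutator of $D_u$ with left multiplication by $g$ is left multiplication by $D_ug$. Therefore $\xi\in\kk_0$ acts as left multiplication by $\theta(\xi)$, where $\theta$ is the homomorphism
$$\theta:\kk_0\longrightarrow\Lie(Y)\subset T(Y)\ ,\qquad\theta(u_k\cdots u_1\otimes f)=D_{u_k}\cdots D_{u_1}f\ .$$
We must show that $\theta$ is injective.

\subsection{Leading terms}
Write $T(V_1)\otimes V_0'=V_0'\oplus M$, where $M=\bigoplus_{k\geq1}V_1^{\otimes k}\otimes V_0'$. Grade $\kk_0$ by the number of letters from $M$, and $\Lie(Y)$ by the number of letters from $Y_1$. By $(\ref{DuY})$, the map $\theta$ does not lower this grading. So it suffices to prove that its grading-preserving part $\theta_0$ is injective.

The map $\theta_0$ is a homomorphism of Lie algebras. It sends $f\in V_0'$ to its component in $Y_3$, and $m\in M$ to the part of $\theta(m)$ which is linear in $Y_1$. A second Lazard elimination, on both sides, gives
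$$\theta_0:\ \Lie(V_0')\ltimes\Lie\big(T(V_0')\otimes M\big)\longrightarrow\Lie(Y_3)\ltimes\Lie\big(T(Y_3)\otimes Y_1\big)\ .$$
On the first factor it is induced by the restriction $V_0'\to Y_3$, which is injective because the functions are even. On the second it is induced by a linear map
$$\theta_1:T(V_0')\otimes M\longrightarrow T(Y_3)\otimes Y_1\ .$$
It remains to show that $\theta_1$ is injective.

We regard $Y_3^{\otimes m}\otimes Y_1$ as the space of locally constant functions of $b_1,\ldots,b_m\in3+4\Z_2$ and $c\in1+4\Z_2$. The function attached to a Lie element which is linear in $Y_1$ is its value at $(b_1,\ldots,b_m,c)$. Indeed, $\ad(y_1)\cdots\ad(y_m)y$ contains just one word ending in $y$. Since $u\in V_1$ vanishes on the differences of the $b_i$, formula $(\ref{rho})$ gives
$$(D_ug)(b_1,\ldots,b_m,c)=u(c-b_m)\big(g(b_1,\ldots,b_m)+g(b_1,\ldots,b_{m-1},c)\big)\ .$$
By $(\ref{DuY})$, the term $g(b_1,\ldots,b_m)$ is zero if $g$ is itself in the image of some $D_{u'}$. So $\theta_1$ sends $f_1\cdots f_i\otimes u_k\cdots u_1\otimes f$ to the function
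\begin{equation}\label{theta1}
\prod_{l=1}^if_l(b_l)\ \cdot\ u_1(c-b_{i+1})\big(f(b_{i+1})+f(c)\big)\ \cdot\ \prod_{l=2}^ku_l(c-b_{i+l})\ .
\end{equation}

\subsection{Reflections}
Fix $m=i+k$. Suppose that $\theta_1(\xi_0+\cdots+\xi_i)=0$, where
$$\xi_h\in(V_0')^{\otimes h}\otimes V_1^{\otimes(m-h)}\otimes V_0'\qquad\hbox{and}\qquad i<m\ .$$
By induction on $i$, it is enough to show that $\xi_i=0$.

Let $\tau$ be the substitution $b_{i+1}\mapsto2c-b_{i+1}$. It preserves $3+4\Z_2$. For $h<i$, the variable $b_{i+1}$ occurs in $\theta_1(\xi_h)$ only through even functions of $c-b_{i+1}$. So $\theta_1(\xi_h)$ is invariant under $\tau$, and therefore $(1+\tau)\theta_1(\xi_i)=0$.

Now put $v_l=c-b_{i+l}$ for $1\leq l\leq k$. These variables range over $2+4\Z_2$, independently of $c$ and of each other. Applying $1+\tau$ to $(\ref{theta1})$ gives
$$\prod_{l=1}^if_l(b_l)\ \cdot\ u_1(v_1)\big(f(c-v_1)+f(c+v_1)\big)\ \cdot\ \prod_{l=2}^ku_l(v_l)\ .$$
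Thus $(1+\tau)\theta_1$ is a tensor product of injective maps and of the map which sends $G\in V_1\otimes V_0'$ to the function
$$G(v,c-v)+G(v,c+v)\ ,\qquad v\in2+4\Z_2,\quad c\in1+4\Z_2\ .$$
Suppose that this function is zero. Then for each $v$, the restriction of $G(v,\cdot)$ to $3+4\Z_2$ is invariant under translation by $2v$. It is locally constant, and $2v$ generates a dense subgroup of $4\Z_2$, so it is constant. Its value is $G(v,-1)=G(v,1)=0$, by the definition of $V_0'$. Hence $G=0$ by evenness. This last factor is therefore injective too, and $\xi_i=0$. \qed

\section{Period relations modulo $5$ (proof of proposition \ref{propFive})}\label{sectProofFive}

Let $\RR\subset\Lb_2$ be the space of all functions which satisfy $(\ref{threeterm})$ on $\Z_5$. Its elements are antisymmetric and even in each variable, and $\Rb_d\subset\RR_{\leq d}$. Let $\RR^i\subset\RR$ consist of the functions supported on
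$$\Omega_i=(5^i\Z_5)^2\setminus(5^{i+1}\Z_5)^2\ .$$
The set $\Omega_i$ is stable under $GL_2(\Z)$, so multiplication by its characteristic function projects $\RR$ onto $\RR^i$. Every $P\in\RR^i$ can be written uniquely as
\begin{equation}\label{decomp}
P=[\lambda_iP]+G\ ,\qquad\lambda_iP\in W_{i+1}\otimes V_i,\quad G\in[V_i,V_i]\ .
\end{equation}
Here $\lambda_iP$ is the product of $P$ with the characteristic function of $5^{i+1}\Z_5\times5^i\Z_5^{\times}$. So $\lambda_i$ raises degrees by a bounded amount.

\subsection{The kernel of $\lambda_i$}
\begin{lem}\label{lemKernel} The kernel of $\lambda_i$ on $\RR^i_{\leq d}$ has dimension $o(d^2)$.
\end{lem}

\begin{proof}
Replacing $P(x,y)$ by $P(5^ix,5^iy)$ does not raise the degree, so we may take $i=0$. Let $P\in\RR^0$ with $\lambda_0P=0$. Then $P$ vanishes unless both arguments are units. If $a,b$ are units with $a+b\equiv0\pmod5$, then $(\ref{threeterm})$ gives $P(a,b)=0$. By evenness, $P(a,b)=0$ whenever $a\equiv\pm b$, and $P$ is determined by its restriction to
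$$\Sigma=\{(a,b)\in\Z_5^{\times}\times\Z_5^{\times}\ :\ b\equiv2a\pmod5\}\ .$$

Let $(a,b)\in\Sigma$. Then $-a-b\equiv b$ and $b-a\equiv a$. So one term of $(\ref{threeterm})$ vanishes for each of the triples $(a,b,-a-b)$ and $(a,-b,b-a)$. We obtain
$$P(a,b)=P(a,-a-b)\qquad\hbox{and}\qquad P(a,b)=P(b-a,b)\ .$$
Both substitutions preserve $\Sigma$. Hence $P|_{\Sigma}$ is invariant under their composite
$$\gamma:(a,b)\mapsto(-2a-b,\,-a-b)\ ,$$
which has determinant $1$ and trace $-3$.

Choose $k$ such that $d<5^k\leq5d$. Functions of degree $\leq d$ factor through $(\Z/5^k)^2$. So the dimension of the kernel is at most the number of orbits of $\gamma$ on $(\Z/5^k)^2$. For $n\geq1$ we have $\det(\gamma^n-1)\neq0$, and $\gamma^n$ has at most $|\det(\gamma^n-1)|$ fixed points, whatever $k$ may be. For every $n$, the number of orbits is therefore at most $25d^2/n+O_n(1)$. This proves the lemma.
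\end{proof}

\subsection{A dimension count}
By $(\ref{tensorcount})$ and lemma \ref{lemEven},
\begin{equation}\label{kappa}
\dim(W_{i+1}\otimes V_i)_{\leq d}=\kappa_id^2+O(d)\ ,\qquad\hbox{where }\kappa_i=\frac{1}{2\cdot25^{\,i+1}}\ .
\end{equation}
Lemma \ref{lemKernel} then gives
\begin{equation}\label{Riupper}
\dim\RR^i_{\leq d}\leq\kappa_id^2+o(d^2)\ .
\end{equation}
Fix $J$, and decompose $\Z_5^2$ into $\Omega_0,\ldots,\Omega_{J-1}$ and $(5^J\Z_5)^2$. The corresponding projections raise degrees by at most a constant $C=C(J)$. By $(\ref{dimRb})$,
\begin{equation}\label{chain}
\frac{d^2}{48}+O(d)=\dim\Rb_d\ \leq\ \dim\RR_{\leq d}\ \leq\ \sum_{i<J}\dim\RR^i_{\leq d+C}+\frac{d^2}{8\cdot25^J}+O(d)\ .
\end{equation}
But $\sum_{i\geq0}\kappa_i=\frac1{48}$. Comparing $(\ref{Riupper})$ with $(\ref{chain})$ and letting $J\to\infty$, we deduce that $\Rb_d$ has codimension $o(d^2)$ in $\RR_{\leq d}$, and that
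$$\dim\RR^i_{\leq d}=\kappa_id^2+o(d^2)\qquad\hbox{for each }i\ .$$

It follows that $\Rb_d\cap\RR^i$ has dimension $\kappa_id^2+o(d^2)$. By lemma \ref{lemKernel}, so does its image under $\lambda_i$. This image lies in $(W_{i+1}\otimes V_i)_{\leq d+O(1)}$. By $(\ref{kappa})$, it therefore meets $(W_{i+1}\otimes V_i)_{\leq d}$ in a subspace of codimension $o(d^2)$.

Let $F=\lambda_iP$ lie in this subspace, with $P\in\Rb_d\cap\RR^i$. By $(\ref{decomp})$ we have $[F]=P-G$ with $G\in[V_i,V_i]$. Since $P$ and $F$ have degree $\leq d$, so does $G$. This proves the proposition. \qed

\end{document}
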